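\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{cor}[theorem]{{\sc Corollary}}
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{prop}[theorem]{{\sc Proposition}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\sc Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}

\begin{document}
\title[An optimal Berry-Esseen bound]{An optimal and order-free Berry-Esseen bound in de Jong's CLT}
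\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a normalized, completely degenerate $U$-statistic of any order with a finite fourth moment. We prove that its Kolmogorov distance to normality is at most $C(|\E[W^3]|+|\E[W^4]-3|+L_3)$, where $L_3$ is a third-order Lyapunov ratio and $C$ is an absolute constant. This implies the Berry-Esseen bound of D\"obler (2024) up to a numerical factor, while the square root of the fourth cumulant and all dependence on the order disappear. None of the three terms can be raised to a higher power. The bound is derived from a one-term Edgeworth expansion.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
\subsection{Motivation and overview}
Let $W$ be a completely degenerate, not necessarily symmetric $U$-statistic of order $p$ in independent random variables, with $\E[W^2]=1$ (definitions are given in Section \ref{mainresult}). Write
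\[\gamma_3:=\E[W^3],\qquad \gamma_4:=\E[W^4]-3,\]
and let $\rho^2$ be the maximal influence of a single variable on $W$. By a theorem of de Jong \cite{dJ90}, a sequence of such statistics of fixed order is asymptotically normal as soon as $\gamma_4\to0$ and $\rho\to0$. D\"obler and Peccati \cite{DP17} quantified this in the Wasserstein distance. For the Kolmogorov distance
\[d_\K(W,Z):=\sup_{z\in\R}\bigl|\P(W\leq z)-\Phi(z)\bigr|\]
to a standard normal variable $Z$ with distribution function $\Phi$ and density $\phi$, D\"obler \cite{Do24} then proved that
\begin{equation}\label{old}
d_\K(W,Z)\leq 11.9\sqrt{|\gamma_4|}+\bigl(3.5+10.8\sqrt{\kappa_p}\bigr)\rho,
\end{equation}
where $\kappa_p$ is a combinatorial constant depending on $p$.

There are two reasons to look for a better bound. First, \eqref{old} gives no usable information when the order is large, because of $\kappa_p$. Second, although \eqref{old} is attained in some examples, its square root is often wasteful. On a fixed Wiener chaos the true rate is $\max(|\gamma_3|,\gamma_4)$, as was shown by Bierm\'e, Bonami, Nourdin and Peccati \cite{BBNP12} for smooth test functions and by Nourdin and Peccati \cite{NP15} in total variation. This can be as small as the square of the rate in \eqref{old}. Those proofs use the chain rule and hypercontractivity, and general $U$-statistics have neither. Indeed, the naive analogue $d_\K(W,Z)\leq C_p(|\gamma_3|+|\gamma_4|+\rho)$ is false (Remark \ref{rem}(b)).

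The purpose of this paper is to prove that
\begin{equation}\label{new}
d_\K(W,Z)\leq C\bigl(|\gamma_3|+|\gamma_4|+L_3\bigr),\qquad L_3:=\frac1p\sum_{i=1}^n\E\bigl|W^{(i)}-W\bigr|^3,
\end{equation}
with an \emph{absolute} constant $C$ and assuming only $\E[W^4]<\infty$. Here $W^{(i)}$ is obtained from $W$ by resampling the $i$-th variable. For $p=1$, $L_3$ is comparable to the Lyapunov ratio in the classical Berry-Esseen theorem. Inequality \eqref{new} implies \eqref{old} up to the values of the numerical constants. In the limit it also gives the Nourdin-Peccati rate in the Kolmogorov distance, with one constant for all Wiener chaoses.

The proof starts from the exchangeable pair of \cite{DP17} and has three further ingredients. An algebraic inequality for an \emph{exchangeable square} replaces the combinatorial estimates that produce $\kappa_p$. A concentration inequality with a random window controls the jumps of $W$ across a given level. Finally, a second application of Stein's method, carried out along a semigroup, removes the square root.

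\subsection{Further related references}
Bounds in terms of $\sqrt{|\gamma_4|}$, in the tradition of the fourth moment theorem of Nualart and Peccati \cite{NuP05}, are also known for Poisson chaos \cite{DP18,Zh26} and Rademacher chaos \cite{DK19}. The bound \eqref{old} was extended to infinitely many variables in \cite{Do26}, and other Kolmogorov bounds for degenerate $U$-statistics are given in \cite{PS20}. To our knowledge, no bound that is linear in $\gamma_4$ was available for general degenerate $U$-statistics.

Several ideas below come from earlier work. The spectral treatment of the fourth moment goes back to Ledoux \cite{Le12} and, in our setting, to \cite{DP17}. Resampling two coordinates, and viewing $W^{(i)}-W$ as a degenerate $U$-statistic in its own right, are ideas from \cite{Do24}. Section \ref{conc} adapts the randomized concentration inequalities of Chen and Shao \cite{CS07}. The closest precedent for Section \ref{second} is the work of Mansanarez, Poly and Swan \cite{MPS25}. They obtain Edgeworth expansions in total variation for Wiener chaos and diffusive Markov chaos by inverting polynomials in the Ornstein-Uhlenbeck operator, with constants depending on the order. The new difficulties here are the jumps, the lack of moments beyond the fourth, and uniformity in $p$.

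Section \ref{mainresult} contains the framework, the results and a discussion of their sharpness. The two theorems are proved in Section \ref{proof}.

\section{Framework and main result}\label{mainresult}
Let $1\leq p\leq n$ and let $X=(X_1,\dotsc,X_n)$ have independent coordinates with values in arbitrary measurable spaces. Every square-integrable function $F$ of $X$ has an orthogonal \emph{Hoeffding decomposition} $F=\sum_{J\subseteq[n]}F_J$, where $[n]=\{1,\dotsc,n\}$. The component $F_J$ depends only on $(X_j)_{j\in J}$ and integrates to zero in each of these variables. We call $|J|$ its \emph{order}. A \emph{degenerate $U$-statistic of order $p$} is a function of $X$ that only has components of order $p$.

Throughout, $W=f(X)$ is such a statistic, with $\E[W^2]=1$ and $\E[W^4]<\infty$. Let $Y$ be an independent copy of $X$, and let $W^{(i)}$ be obtained from $W$ by replacing $X_i$ with $Y_i$. We put
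\[\rho^2:=\max_{i\in[n]}\sum_{J\ni i}\E[W_J^2],\qquad L_r:=\frac1p\sum_{i=1}^n\E\bigl|W^{(i)}-W\bigr|^r .\]
The normalization is such that $L_2=2$.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for all $n$, $p$ and $W$ as above,
\begin{equation}\label{edge}
\sup_{z\in\R}\Bigl|\P(W\leq z)-\Phi(z)+\frac{\gamma_3}{6}(z^2-1)\phi(z)\Bigr|\leq C\bigl(|\gamma_4|+L_3\bigr).
\end{equation}
In particular,
\[\Bigl|d_\K(W,Z)-\frac{|\gamma_3|}{6\sqrt{2\pi}}\Bigr|\leq C\bigl(|\gamma_4|+L_3\bigr),\]
and \eqref{new} holds.
\end{theorem}

The proof uses the following moment inequalities, which are also free of the order.

\begin{theorem}\label{moments}
There is an absolute constant $C$ such that
\[\gamma_4\geq -CL_3\qquad\text{and}\qquad \gamma_3^2+L_4\leq C\bigl(|\gamma_4|+L_3\bigr).\]
\end{theorem}

Thus $\gamma_4\to0$ and $L_3\to0$ imply asymptotic normality, however fast the order grows.

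\begin{cor}\label{cor}
\begin{enumerate}[{\normalfont(i)}]
\item Let $W=\sum_{|J|=p}a_J\prod_{j\in J}X_j$ be a normalized homogeneous sum in centered real variables with $\E[X_j^2]=1$ and $\E[X_j^4]\leq m$. Then
\[d_\K(W,Z)\leq C\bigl(|\gamma_3|+|\gamma_4|\bigr)+C_{p,m}\,\rho,\]
where $C$ is absolute and $C_{p,m}$ depends only on $p$ and $m$.
\item If $W$ is an element of unit variance of a Wiener chaos of any order, then \eqref{edge} and \eqref{new} hold with $L_3$ replaced by $0$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) By hypercontractivity \cite[Section 3]{MOO10}, a multilinear polynomial $Q$ of degree $p$ in such variables satisfies $\|Q\|_4\leq c_m^p\|Q\|_2$. Applied to $Q=W^{(i)}-W$, whose variance is at most $2\rho^2$, this gives $L_3\leq\sqrt2\,c_m^{3p}\rho L_2$.

(ii) We may assume that $W$ is a $p$-fold Wiener-It\^o integral of a symmetric kernel $h$ on $[0,1]^p$. Project $W$ onto the homogeneous sums of order $p$ in the normalized Brownian increments over the dyadic intervals of length $2^{-k}$. As $k\to\infty$, these projections converge to $W$ in $L^2$, hence in $L^4$. Their influences are at most $p\cdot p!\int_{\Delta\times[0,1]^{p-1}}h^2$, where $\Delta$ is one of the intervals, and so tend to zero uniformly. By the proof of (i), $L_3\to0$. Normalize, apply Theorem \ref{main} and pass to the limit.
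\end{proof}

\begin{remark}\label{rem}
\begin{enumerate}[(a)]
\item \emph{Comparison with \eqref{old}.} By \cite[Lemma 2.12]{DP17}, $L_4\leq8\gamma_4+12\kappa_p\rho^2$. Moreover $L_3\leq\sqrt{2L_4}$ by Cauchy-Schwarz, and $\gamma_3^2\leq\frac43(\gamma_4+L_4/4)$ by \eqref{eta} below. So whenever $|\gamma_4|\leq1$, the right side of \eqref{new} is at most an absolute multiple of $\sqrt{|\gamma_4|}+\sqrt{\kappa_p}\rho$. For $|\gamma_4|>1$, \eqref{old} is trivial.

\item \emph{The term $L_3$ is sharp.} Fix $\theta\geq1$ and let $W=\sum_iX_i$, where $X_i=\pm\theta^{-1/2}$ with probability $\theta/(2n)$ each and $X_i=0$ otherwise. Then $\gamma_3=0$ and, as $n\to\infty$, we have $\rho\to0$, $\gamma_4\to1/\theta$ and $L_3\to2\theta^{-1/2}$. The limit law has an atom of order $\theta^{-1/2}$. Hence $L_3$ can be replaced neither by a higher power of itself nor by a multiple of $\rho$.

\item \emph{The term $|\gamma_4|$ is sharp.} Let $W=m^{-1/2}\sum_{j=1}^m\xi_j\zeta_j$, where the $\xi_j,\zeta_j$ are independent normalized sums of $k\geq2$ random signs. Then $p=2$, $\gamma_3=0$, $\gamma_4=((3-2/k)^2-3)/m$, and $L_3$ is of order $(mk)^{-1/2}$. For $k\geq m$, \eqref{new} gives the rate $1/m$, whereas \eqref{old} gives $1/\sqrt m$. As $k\to\infty$, $W$ converges in law to a normalized sum of $m$ independent products of two Gaussians. By the classical Edgeworth expansion \cite[Chapter VI]{Pe75}, this sum is at Kolmogorov distance of exact order $1/m$ from $Z$.

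\item \emph{The term $|\gamma_3|$ is sharp.} Theorem \ref{main} identifies $d_\K(W,Z)$ asymptotically whenever $|\gamma_3|$ dominates. This happens, for instance, for homogeneous sums that approximate a normalized $\chi^2$ variable with many degrees of freedom.

\item Theorem \ref{main} extends to the infinite setting of \cite{Do26}. Indeed, $\E[W|X_1,\dotsc,X_n]$ converges to $W$ in $L^4$, and conditioning does not increase $L_3$.

\item The constant $C$ is effective but large, and we have not tried to optimize it. We also do not determine how the best constant $\kappa_p$ in \eqref{old} grows with $p$.
\end{enumerate}
\end{remark}

\section{Proof of Theorems \ref{main} and \ref{moments}}\label{proof}
All constants implied by $\lesssim$ and $O(\cdot)$ are absolute. We write $\|\cdot\|$ for the norm of $L^2(\P)$ and $\E[\xi;\Omega_0]$ for $\E[\xi\1_{\Omega_0}]$.

\subsection{An exchangeable square}
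Let $I,I'$ be uniform on $[n]$ and let $Y,Y',Y''$ be copies of $X$, all independent of each other and of $X$. Put $X^{00}:=X$. Obtain $X^{10}$ from $X$ by replacing $X_I$ with $Y_I$, and $X^{01}$ from $X$ by replacing $X_{I'}$ with $Y'_{I'}$. To obtain $X^{11}$, make both replacements if $I\neq I'$, and replace $X_I$ with $Y''_I$ if $I=I'$.

Call the resampling of a uniformly chosen coordinate a \emph{step}. The construction has two properties.
\begin{itemize}
\item The joint law of $(X^{00},X^{10},X^{01},X^{11})$ is invariant under the eight symmetries of the square. We use this without further comment.
\item Given $\G:=\sigma(X,I,Y_I)$, the vector $X^{01}$ arises from $X^{00}$ by a step, and $X^{11}$ from $X^{10}$ by a step. Given $\G':=\sigma(X,I',Y'_{I'})$, the same holds with $X^{10}$ and $X^{01}$ interchanged. In particular, $X^{10}$ and $X^{01}$ are conditionally i.i.d.\ given $X$.
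\end{itemize}
The increments of $f$ along the four sides are
\begin{align*}
A&:=f(X^{10})-f(X^{00}),& \tilde A&:=f(X^{11})-f(X^{01}),\\
B&:=f(X^{01})-f(X^{00}),& \tilde B&:=f(X^{11})-f(X^{10}),
\end{align*}
and we put $S:=\tilde A-A=\tilde B-B$. With $\lambda:=p/n$, let
\[\E_1:=\lambda^{-1}\E,\qquad \E_2:=\lambda^{-2}\E,\qquad \langle\xi\rangle:=\lambda^{-1}\E[\xi|X].\]
Thus $L_r=\E_1|A|^r$. For a function $F$ of $X$, let $F^*$ be its value at $X^{10}$, and set
\[\nabla F:=F^*-F,\qquad \LL F:=\langle\nabla F\rangle,\qquad \EE(F,G):=\tfrac12\E_1[\nabla F\,\nabla G]=-\E[F\LL G].\]
The operator $\LL$ multiplies Hoeffding components of order $k$ by $-k/p$, so that $\LL W=-W$. Let $\HH$ be the closed span of the components of orders $1,\dotsc,2p-1$. On $\HH$ we have $\EE(F,F)\leq2\|F\|^2$, and $K:=\LL+2$ has finitely many eigenvalues, all in $(0,2]$. Define
\[\Gamma:=\tfrac12\langle A^2\rangle=\tfrac12K(W^2),\qquad \sigma:=\sqrt\Gamma,\qquad V:=\Gamma-1,\qquad H:=\langle|A|^3\rangle .\]

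The components of $W^2$ have order at most $2p$, and $K$ annihilates those of order $2p$. Hence $V=\frac12KU\in\HH$, where $U$ is the projection of $W^2$ onto $\HH$. Also,
\[\E[W^4]=\EE(W,W^3)=\tfrac12\E_1\bigl[A^2\bigl(\tfrac32W^2+\tfrac32(W^*)^2-\tfrac12A^2\bigr)\bigr]=3\E[W^2\Gamma]-\tfrac14L_4 .\]
Together with $KW=W$, this gives
\begin{equation}\label{eta}
\|V\|^2\leq\eta:=2\|K^{-1/2}V\|^2=\E[UV]=\tfrac13\bigl(\gamma_4+\tfrac14L_4\bigr),\qquad \E[WV]=\tfrac12\gamma_3 .
\end{equation}
We shall constantly use that
\begin{equation}\label{basic}
\E[\Gamma^2;\Gamma\geq2]\leq4\|V\|^2,\qquad \P(\Gamma\leq\tfrac12)\leq4\|V\|^2,\qquad \E_1[(\nabla V)^2]\leq4\|V\|^2.
\end{equation}

Next, $\E[B|\G]=-\lambda W$ and $\E[S|\G]=-\lambda A$. So if $\xi\in L^{4/3}(\P)$ is a function of $(X^{00},X^{10})$ and $\tilde\xi$ is the same function of $(X^{01},X^{11})$, then
\begin{equation}\label{ibp}
\E_1[W\xi]=\tfrac12\E_2[B(\tilde\xi-\xi)],\qquad \E_1[A\xi]=\tfrac12\E_2[S(\tilde\xi-\xi)].
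\end{equation}

\begin{lemma}\label{side}
Let $\Gamma_A:=(2\lambda)^{-1}\E[S^2|\G]$. Then
\[\E_1[|A|\Gamma_A]\leq L_3,\qquad \E_1[\Gamma_A^2]\leq L_4,\qquad \E_1[A^2\Gamma_A]\leq L_4\leq11\,\E[\sigma H].\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{ibp} with $\xi=A|A|$, since $S(\tilde A|\tilde A|-A|A|)\geq\frac12S^2(|A|+|\tilde A|)$.

Given $I=i$, $A$ is a degenerate $U$-statistic of order $p$ in the $n$ independent variables $(X_i,Y_i)$ and $X_j$, $j\neq i$, and $\tilde A$ is its value after a step in these variables. Hence $\Gamma_A=\frac12K(A^2)$ for the corresponding operator $K$. As $\frac12K$ is a contraction on components of order at most $2p$, the second bound follows. The third follows from it by Cauchy-Schwarz.

Taking $\xi=A^3$ in \eqref{ibp} gives
\begin{equation}\label{L4}
L_4=\tfrac12\E_2\bigl[S^2(A^2+A\tilde A+\tilde A^2)\bigr].
\end{equation}
By H\"older's inequality,
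\[L_4\leq3\E_1[A^2\Gamma_A]\leq3\bigl(\E_1[|A|^3\Gamma_A^{1/2}]\bigr)^{2/3}L_4^{1/3}.\]
Since $S=\tilde B-B$, Minkowski's inequality gives $\Gamma_A^{1/2}\leq\sigma+\sigma^*$. Thus $L_4\leq2\cdot3^{3/2}\E[\sigma H]$.
\end{proof}

\subsection{Proof of Theorem \ref{moments}}
Put $\mu:=\min(|A|,|B|)$ and $\Sigma:=\E_2[\mu^4;\mu>2]$. We first show that
\begin{equation}\label{Sigma}
\Sigma\leq32\gamma_4+O(L_3),
\end{equation}
which contains the first assertion. Let $\alpha:=(A+\tilde A)/2$, $\beta:=(B+\tilde B)/2$ and
\begin{align*}
P&:=\tfrac3{16}S^2(\alpha^2+\beta^2)+\tfrac1{32}S^4,\\
Q&:=\tfrac14(A^2+\tilde A^2)(B^2+\tilde B^2)=\bigl(\alpha^2+\tfrac14S^2\bigr)\bigl(\beta^2+\tfrac14S^2\bigr).
\end{align*}
Since $A^2+A\tilde A+\tilde A^2=3\alpha^2+S^2/4$, symmetrizing \eqref{L4} gives $L_4/4=\E_2[P]$. From $\mu\leq\min(|\alpha|,|\beta|)+|S|/2$ we get $\mu^4\leq8\alpha^2\beta^2+S^4/2$, and therefore
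\begin{equation}\label{square}
\tfrac34Q-P=\tfrac34\alpha^2\beta^2+\tfrac1{64}S^4\geq\tfrac1{32}\mu^4 .
\end{equation}

Let $\Omega_0$ be the event that one of $|A|,|\tilde A|,|B|,|\tilde B|$ exceeds $2$. It is invariant under the symmetries of the square. Outside $\Omega_0$ we have $P\lesssim S^2(|A|+|\tilde A|+|B|+|\tilde B|)$, and $\E_2[S^2|A|]\leq2L_3$ by Lemma \ref{side}. Using \eqref{square} on $\Omega_0$, we obtain
\[\tfrac14L_4+\tfrac1{32}\Sigma\leq\tfrac34\E_2[A^2B^2;\Omega_0]+O(L_3).\]
On the part of $\Omega_0$ where $|A|,|B|\leq1$ we have $|S|>1$, hence $A^2B^2\leq S^2|A|$, and this part contributes $O(L_3)$. For the rest, let $G:=\frac12\langle A^2\1_{\{|A|>1\}}\rangle\leq H/2$. By conditional independence,
\begin{align*}
\tfrac14\E_2\bigl[A^2B^2;\max(|A|,|B|)>1\bigr]&=\E\bigl[\Gamma^2-(\Gamma-G)^2\bigr]\\
&=\E[2G+2VG-G^2]\leq L_3+\|V\|^2 .
\end{align*}
Since $3\|V\|^2\leq\gamma_4+L_4/4$ by \eqref{eta}, the terms $L_4/4$ cancel and \eqref{Sigma} follows.

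We now bound $\E[\sigma H]$. Let $M\geq1$. The event $\{\sigma\leq2M\}$ contributes at most $2ML_3$. On $\{\sigma>2M\}$ we split $\sigma\langle|A|^3\rangle$ according to the size of $|A|$. The range $|A|\leq\sigma/M$ contributes at most $2\Gamma^2/M$, and the range $|A|>M\sigma$ at most $\langle A^4\rangle/M$. If $|A|$ and $|B|$ both lie in $(\sigma/M,M\sigma]$, then $\mu>2$ and $|A|^3|B|^3\leq M^{10}\Gamma\mu^4$. By conditional independence, the middle range thus contributes at most
\[M^5\,\Gamma\,\bigl(\lambda^{-2}\E[\mu^4\1_{\{\mu>2\}}|X]\bigr)^{1/2}.\]
Taking expectations and using \eqref{basic},
\begin{align*}
\E[\sigma H]&\leq2ML_3+\frac{8\|V\|^2+L_4}M+2M^5\|V\|\sqrt\Sigma\\
&\leq2ML_3+\frac{10(|\gamma_4|+L_4)}M+M^{11}\Sigma .
\end{align*}
With $M=220$, Lemma \ref{side} and \eqref{Sigma} yield $L_4\lesssim|\gamma_4|+L_3$. Finally, $\gamma_3^2\leq4\|V\|^2\leq4\eta$ by \eqref{eta}. \qed

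\medskip
From now on we write $\eps:=|\gamma_4|+L_3$. By Theorem \ref{moments} and \eqref{eta}, each of $L_4$, $\eta$ and $\|V\|^2$ is $O(\eps)$.

\subsection{A concentration inequality}\label{conc}
For $h\geq0$ let $[x]_h:=\max(-h,\min(x,h))$.

\begin{lemma}\label{weights}
Each of the following quantities is $O(\eps)$:
\begin{gather*}
\text{\normalfont(a)}\ \ \E\Bigl[\frac{W^2V^2}{1+\Gamma}\Bigr]\ \text{ and }\ \E[W^2\Gamma;\Gamma\geq2],\qquad
\text{\normalfont(b)}\ \ \E[\sigma H],\\
\text{\normalfont(c)}\ \ \E_2\bigl[|BS|(A^2+\tilde A^2)\bigr],\qquad
\text{\normalfont(d)}\ \ \E[|W|H].
\end{gather*}
\end{lemma}

\begin{proof}
(a) The function $\vartheta(v):=v^2/(2+v)$ is convex on $[-1,\infty)$. There it satisfies $\vartheta(v)\leq|v|$, $|\vartheta'(v)|\leq3$ and $(1+v)\vartheta'(v)^2\leq9\vartheta(v)$. The first quantity is $q:=\E[W^2\vartheta(V)]$, which is finite. Since $W^2=\Gamma-\frac12\LL(W^2)$,
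\[q=\E[\Gamma\vartheta(V)]+\tfrac12\EE\bigl(W^2,\vartheta(V)\bigr).\]
The first term is at most $\|V\|^2$. Convexity gives $|\nabla\vartheta(V)|\leq|\nabla V|\,(|\vartheta'(V)|+|\vartheta'(V^*)|)$. By symmetry, Cauchy-Schwarz and \eqref{basic},
\[\EE\bigl(W^2,\vartheta(V)\bigr)\leq\E_1\bigl[|A|(2|W|+|A|)\,|\vartheta'(V)|\,|\nabla V|\bigr]\leq2\|V\|\bigl(2\sqrt{18q}+3\sqrt{L_4}\bigr).\]
Hence $q\lesssim\eps$. The second bound follows because $\Gamma\leq6\vartheta(V)$ when $\Gamma\geq2$.

(b) Since $H^2\leq2\Gamma\langle A^4\rangle$, we have $\E[\sigma H]\leq\sqrt2L_3+(2L_4\,\E[\Gamma^2;\Gamma\geq2])^{1/2}$.

(c) By symmetry and conditional Cauchy-Schwarz, the quantity is at most $4\E_1[\sigma A^2\Gamma_A^{1/2}]$. By Lemma \ref{side}, the part of this expectation where $\Gamma<2$ is at most $\sqrt2\,(L_3\,\E_1[|A|\Gamma_A])^{1/2}\leq\sqrt2L_3$. The remaining part is at most $(2\E[\Gamma^2;\Gamma\geq2]\,\E_1[A^2\Gamma_A])^{1/2}\lesssim\eps$.

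(d) Let $F(w,a)$ be locally Lipschitz, with $|F|\lesssim|a|^3$ and $|\partial_aF|\lesssim a^2$. Apply \eqref{ibp} to $\xi=F(W,A)$, so that $\tilde\xi=F(W+B,\tilde A)$, and use (c) to replace $\tilde A$ by $A$. This gives
\begin{equation}\label{freeze}
\E_1[WF(W,A)]=\tfrac12\E_2\bigl[B\bigl(F(W+B,A)-F(W,A)\bigr)\bigr]+O(\eps).
\end{equation}
Take $F(w,a):=|a|^3\,[w/\max(1,|a|)]_1$. Then $|\partial_wF|\leq\min(|a|^3,a^2)$, so the first term on the right is at most
\[\E_1[\Gamma\min(|A|^3,A^2)]\leq2L_3+2\E[\Gamma^2;\Gamma\geq2].\]
It remains to note that $|w||a|^3\leq wF(w,a)+|a|^3+a^4$.
\end{proof}

\begin{prop}\label{concprop}
For every $y\in\R$, $\ \E_1\bigl[A^2;|W-y|\leq|A|\bigr]\lesssim\eps$.
\end{prop}

\begin{proof}
The product $b([x+b]_{2h}-[x]_{2h})$ is nonnegative, and it is at least $|b|\min(|b|,h)\geq b^2-|b|^3/(4h)$ when $|x|\leq h$ and $h>0$. Hence, for $\G$-measurable $h\geq0$,
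\begin{equation}\label{window}
\frac1{2\lambda}\E\bigl[B\bigl([W+B-y]_{2h}-[W-y]_{2h}\bigr)\,\big|\,\G\bigr]\geq\frac38\,\1_{\{|W-y|\leq h,\ h\geq H,\ \Gamma\geq1/2\}},
\end{equation}
because $\Gamma-H/(8h)\geq3/8$ on this event. (Note that $H>0$ there.)

First apply \eqref{freeze} to $F(w,a):=a^2[w-y]_{2|a|}$. Its left side is at most $2\E[|W|H]$. So \eqref{window} with $h=|A|$ and Lemma \ref{weights}(d) give
\begin{equation}\label{c1}
\E_1\bigl[A^2;\ |W-y|\leq|A|,\ |A|\geq H,\ \Gamma\geq\tfrac12\bigr]\lesssim\eps .
\end{equation}

Next let $\tilde H$ be the value of $H$ at $X^{01}$. Then $\tilde H-H=\lambda^{-1}\E[|\tilde A|^3-|A|^3\,|\,\G']$, so that $\E_1[|B||\tilde H-H|]\lesssim\eps$ by Lemma \ref{weights}(c). Apply \eqref{ibp} to $\xi=[W-y]_{2H}$ and replace $\tilde H$ by $H$ in $\tilde\xi$, to get
\[\tfrac12\E_1\bigl[B\bigl([W+B-y]_{2H}-[W-y]_{2H}\bigr)\bigr]\leq2\E[|W|H]+\E_1[|B||\tilde H-H|]\lesssim\eps .\]
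By \eqref{window} with $h=H$,
\begin{equation}\label{c2}
\P\bigl(|W-y|\leq H,\ \Gamma\geq\tfrac12\bigr)\lesssim\eps .
\end{equation}

Now split $\E_1[A^2;|W-y|\leq|A|]$ into three parts. The part where $\Gamma\notin[\frac12,2]$ is at most $2\E[\Gamma;\Gamma\notin[\frac12,2]]\lesssim\eps$ by \eqref{basic}. Where $\Gamma\in[\frac12,2]$, the part with $|A|\geq H$ is covered by \eqref{c1}, and the part with $|A|<H$ is at most four times the probability in \eqref{c2}.
\end{proof}

\subsection{Removing the square root}\label{second}
For a bounded Borel function $g$ define
\[\A g:=\Bigl\langle A^2\int_0^1(1-u)\,g(W+uA)\,du\Bigr\rangle,\qquad Rg:=\A g-g(W),\]
and $M_g:=Rg-g(W)V$. Note that $\A1=\Gamma$ and $R1=V$. Suppose that $\psi'$ is Lipschitz with $\psi''=g$ almost everywhere, and write $\NN\psi(x):=g(x)-x\psi'(x)$ for the Ornstein-Uhlenbeck operator. Taylor's formula and $\langle A\rangle=-W$ give
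\begin{equation}\label{taylor}
\LL(\psi(W))=\A g-W\psi'(W)=(\NN\psi)(W)+Rg .
\end{equation}

\begin{lemma}\label{bv}
If $g$ is left-continuous, $|g|\leq1$ and $g$ has total variation at most $2$, then $\E|M_g|\lesssim\eps$ and $\|Rg\|^2\lesssim\eps$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{Mg}
M_g=\Bigl\langle A^2\int_0^1(1-u)\bigl(g(W+uA)-g(W)\bigr)du\Bigr\rangle,
\end{equation}
and $|g(W+uA)-g(W)|\leq\int\1_{\{|W-y|\leq|A|\}}|dg|(y)$. So the first bound follows from Proposition \ref{concprop}. Since $|M_g|\leq2\Gamma$, we also have $\|M_g\|^2\leq4\E|M_g|+4\E[\Gamma^2;\Gamma\geq2]\lesssim\eps$. Finally, $\|Rg\|\leq\|V\|+\|M_g\|$.
\end{proof}

For $y\in\R$, let
\[f_y(x):=\frac{\Phi(\min(x,y))\bigl(1-\Phi(\max(x,y))\bigr)}{\phi(x)},\qquad g^y(x):=xf_y(x)+\1_{\{x\leq y\}}-\Phi(y).\]
This is the solution of Stein's equation and its derivative. If $\psi_y'=f_y$, then $\NN\psi_y=\1_{(-\infty,y]}-\Phi(y)$. It is classical that $0<f_y\leq1$ and that $xf_y(x)$ is increasing \cite[Lemma 2.3]{CGS11}. Its limits at $\mp\infty$ are $\Phi(y)-1$ and $\Phi(y)$. Consequently, for some probability measure $\pi_y$,
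\begin{equation}\label{mix}
g^y=\1_{(-\infty,y]}-\int\1_{(-\infty,r]}\,\pi_y(dr).
\end{equation}
Thus $g^y$ satisfies the assumptions of Lemma \ref{bv}. It changes sign only at $y$, so that $\int|g^y|=2f_y(y)\leq2$.

Fix $y$, write $g:=g^y$, and let
\[c:=\E[g(Z)],\qquad g_t(x):=\E\bigl[g\bigl(e^{-t}x+\sqrt{1-e^{-2t}}Z\bigr)\bigr].\]
Then $|c|\leq1$, each $g_t$ satisfies the assumptions of Lemma \ref{bv}, and $\int|g_t|\leq2e^t$. Differentiating the Gaussian kernel and using $\E[g_t(Z)]=c$, we find
\begin{equation}\label{gt}
|g_t'(x)|\lesssim e^{-t},\qquad|g_t(x)-c|\lesssim e^{-t}(1+|x|)\qquad(t\geq1).
\end{equation}

We shall have to integrate $R(g_t-c)$ over $t\geq0$. The next lemma says that it stays close to $-cV$ until the random time
\[\tau_0:=\tfrac12\log\Gamma_+,\qquad\text{where }\Gamma_+:=\max(1,\Gamma),\]
and is negligible afterwards.

\begin{lemma}\label{approx}
We have $\displaystyle\int_0^\infty\bigl\|R(g_t-c)+cV\1_{\{t<\tau_0\}}\bigr\|^2dt\lesssim\eps$.
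\end{lemma}

\begin{proof}
The range $t\leq1$ is covered by Lemma \ref{bv}, so let $t>1$.

On $\{t\geq\tau_0\}$ the variable inside the norm is $(g_t(W)-c)V+M_{g_t}$. By \eqref{Mg} and \eqref{gt}, $|M_{g_t}|\lesssim\min(\Gamma,e^{-t}H)$. So its square is at most a constant times $e^{-2t}(1+W^2)V^2+e^{-t}\Gamma H$. Integrating over $t\geq\tau_0$ gives a constant times
\[\frac{(1+W^2)V^2}{1+\Gamma}+\sigma H,\]
whose expectation is $O(\eps)$ by Lemma \ref{weights}(a),(b).

On $\{t<\tau_0\}=\{\Gamma>e^{2t}\}$ the variable is $Rg_t$, and $|Rg_t|\leq1+\A|g_t|$. The constant $1$ contributes at most $\E[\tau_0;\tau_0>1]\leq\E[\Gamma^2;\Gamma\geq2]$. For the other term, choose $b_t$ with $b_t''=|g_t|$ and $|b_t'|\leq e^t$, and put $G_t:=(2\Gamma-e^{2t})_+$. Since $0\leq\A|g_t|\leq\Gamma$, and $\Gamma\leq G_t$ on $\{\Gamma>e^{2t}\}$, \eqref{taylor} gives
\begin{align*}
\E\bigl[(\A|g_t|)^2;\Gamma>e^{2t}\bigr]&\leq\E\bigl[G_t\,\A|g_t|\bigr]=-\EE\bigl(G_t,b_t(W)\bigr)+\E[G_tWb_t'(W)]\\
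&\leq2e^t\Bigl(\E_1\bigl[|A||\nabla V|;2\Gamma>e^{2t}\bigr]+\E\bigl[|W|\Gamma;2\Gamma>e^{2t}\bigr]\Bigr).
\end{align*}
In the last step we used symmetry and the bound
\[|\nabla G_t|\leq2|\nabla V|\bigl(\1_{\{2\Gamma>e^{2t}\}}+\1_{\{2\Gamma^*>e^{2t}\}}\bigr).\]
Now $\int_1^\infty e^t\1_{\{2\Gamma>e^{2t}\}}dt\leq\sqrt2\,\sigma\1_{\{\Gamma\geq2\}}$. By Cauchy-Schwarz, the integral over $t>1$ is therefore at most a constant times
\[\E[\Gamma^2;\Gamma\geq2]^{1/2}\Bigl(\E_1[(\nabla V)^2]^{1/2}+\E[W^2\Gamma;\Gamma\geq2]^{1/2}\Bigr).\]
This is $O(\eps)$ by \eqref{basic} and Lemma \ref{weights}(a).
\end{proof}

The variable $R(g_t-c)$ will be paired with
\[T_t:=e^{-tK}(-\LL V)\in\HH,\qquad t\geq0.\]
We also put $F_u:=\int_0^ue^{-tK}V\,dt\in\HH$. Expanding in the eigenspaces of $K$, substituting $v=\kappa u$ on the eigenspace with eigenvalue $\kappa$, and recalling that $\eta=2\|K^{-1/2}V\|^2$, we obtain, for $j=0,1,2$,
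\begin{equation}\label{sq}
\int_0^\infty\Bigl(u^{2j}\|K^jT_u\|^2+\|e^{-uK}V\|^2+u^{-2}\|F_u\|^2\Bigr)du\lesssim\eta .
\end{equation}
The term left over by Lemma \ref{approx} cannot be treated by Cauchy-Schwarz, because we have no control of $\E[V^2\tau_0]$. We use a commutator estimate instead.

\begin{lemma}\label{comm}
We have $\displaystyle\Bigl|\int_0^\infty\E\bigl[V\1_{\{t<\tau_0\}}T_t\bigr]dt\Bigr|\lesssim\eta$.
\end{lemma}

\begin{proof}
Let $N:=(1-\LL)^{-1}\Gamma_+$. The resolvent is a Markov operator and a contraction of $L^2(\P)$. Hence
\[N\geq1,\qquad\|N-1\|\leq\|V\|,\qquad\LL N=N-\Gamma_+\leq N.\]
For $h\in\{N,\sqrt N\}$ the ratio $\E[h^*|X]/h$ is bounded, and for $F\in\HH$ the usual ground state argument gives
\[\E\Bigl[F^2\,\frac{-\LL h}h\Bigr]=\frac12\E_1\Bigl[F^2+(F^*)^2-F^2\frac{h^*}h-(F^*)^2\frac h{h^*}\Bigr]\leq\EE(F,F)\leq2\|F\|^2 .\]
Put $r:=N^*/N$ and note that $\langle(\sqrt r-1)^2\rangle=\LL N/N-2\LL\sqrt N/\sqrt N$. The two choices of $h$ thus yield
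\begin{equation}\label{hardy}
\E[F^2\Gamma_+/N]\leq3\|F\|^2,\qquad\E_1\bigl[F^2(\sqrt r-1)^2\bigr]\leq5\|F\|^2 .
\end{equation}

Let $\tau:=\frac12\log N$. If $N\leq\Gamma_+$, then $2|\tau-\tau_0|\leq\Gamma_+/N$. Otherwise $2|\tau-\tau_0|\leq(N-1)/\Gamma_+$, and $|V|\leq\Gamma_+$. Therefore
\[2\E\bigl[V^2|\tau-\tau_0|\bigr]\leq\E[V^2\Gamma_+/N]+\E[|V|(N-1)]\leq4\|V\|^2 .\]
By Cauchy-Schwarz and \eqref{sq}, replacing $\tau_0$ by $\tau$ changes the integral in the lemma by $O(\eta)$. As $T_t=\int_t^\infty KT_u\,du$, the new integral equals
\begin{equation}\label{newint}
\int_0^\infty\E\bigl[V\,m_u\,KT_u\bigr]du,\qquad m_u:=\min(u,\tau).
\end{equation}

Multiplication by $m_u$ almost commutes with $K$. Indeed, for $F,G\in\HH$ the variable $G\nabla F-F\nabla G=GF^*-FG^*$ changes sign when $X^{00}$ and $X^{10}$ are interchanged, so that
\[\E\bigl[m_u(G\,KF-F\,KG)\bigr]=\E_1\bigl[(m_u-m_u^*)(G\nabla F-F\nabla G);r>1\bigr].\]
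On $\{r>1\}$ we have $|m_u-m_u^*|\leq\log\sqrt r\leq\sqrt r-1$. By Cauchy-Schwarz and \eqref{hardy}, the last expression is $O(\|F\|\|G\|)$.

Now write $V=e^{-uK}V+KF_u$ and apply this with $F=F_u$ and $G=KT_u$. Since $0\leq m_u\leq u$,
\[\bigl|\E[Vm_uKT_u]\bigr|\lesssim\|e^{-uK}V\|\cdot u\|KT_u\|+\frac{\|F_u\|}u\Bigl(u^2\|K^2T_u\|+u\|KT_u\|\Bigr).\]
By Cauchy-Schwarz and \eqref{sq}, the integral \eqref{newint} is $O(\eta)$.
\end{proof}

\begin{prop}\label{key}
For every $y\in\R$,
\[\E[V;W\leq y]=\tfrac12\gamma_3\,\E[Z;Z\leq y]+O(\eps).\]
\end{prop}

\begin{proof}
Write $\psi:=\psi_y$. Since $\E[V]=0$, \eqref{taylor} and Lemma \ref{bv} give
\[\E[V;W\leq y]=\E[V\LL(\psi(W))]-\E[V\,Rg]=-\E[\psi(W)T_0]+O(\eps).\]
We separate the first three terms of the Hermite expansion of $\psi$:
\[\psi(x)=\E[\psi(Z)]+c_1x+\tfrac c2(x^2-1)+\chi(x),\]
where $c_1=\E[Z\psi(Z)]=-\E[Z\,\NN\psi(Z)]=-\E[Z;Z\leq y]$. By \eqref{eta},
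\[\E[T_0]=0,\qquad\E[WT_0]=\E[WV]=\tfrac12\gamma_3,\qquad0\leq\E[W^2T_0]=\E[UT_0]\leq2\eta .\]
It thus remains to prove that $\E[\chi(W)T_0]=O(\eps)$.

Let $\chi_t(x):=e^{2t}\,\E[\chi(e^{-t}x+\sqrt{1-e^{-2t}}Z)]$. For $t>0$ we have $\partial_t\chi_t=(\NN+2)\chi_t$ and $\chi_t''=g_t-c$. As $|\chi_t''|\leq2$ and $\E[\chi_t(Z)]=\E[\chi_t'(Z)]=0$, both $|\chi_t(x)|$ and $|\partial_t\chi_t(x)|$ are $O(1+x^2)$, uniformly in $t$. Hence $\Theta(t):=\E[\chi_t(W)T_t]$ is continuous on $[0,\infty)$ and differentiable on $(0,\infty)$. It tends to zero at infinity because $\|T_t\|$ does. By the self-adjointness of $K$ and \eqref{taylor},
\[\Theta'(t)=\E\Bigl[\bigl((\NN+2)\chi_t\bigr)(W)\,T_t-K(\chi_t(W))\,T_t\Bigr]=-\E[R(g_t-c)\,T_t].\]
Therefore
\[\Theta(0)=\int_0^\infty\E\Bigl[\bigl(R(g_t-c)+cV\1_{\{t<\tau_0\}}\bigr)T_t\Bigr]dt-c\int_0^\infty\E\bigl[V\1_{\{t<\tau_0\}}T_t\bigr]dt .\]
The first integral is $O(\eps)$ by Cauchy-Schwarz, Lemma \ref{approx} and \eqref{sq}. The second is $O(\eps)$ by Lemma \ref{comm}.
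\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $z\in\R$ and take expectations in \eqref{taylor} with $\psi=\psi_z$. By Lemma \ref{bv},
\[\P(W\leq z)-\Phi(z)=-\E[Rg^z]=-\E[g^z(W)V]+O(\eps).\]
By \eqref{mix} and Proposition \ref{key},
\[\E[g^z(W)V]=\tfrac12\gamma_3\,\E[Z\,g^z(Z)]+O(\eps).\]
The Hermite polynomial $h_3(x)=x^3-3x$ satisfies $\NN h_3=-3h_3$. Gaussian integration by parts therefore gives
\[\E[Zg^z(Z)]=\E[h_3(Z)\psi_z(Z)]=-\tfrac13\E[h_3(Z);Z\leq z]=\tfrac13(z^2-1)\phi(z).\]
This proves \eqref{edge}. The remaining assertions follow because $\sup_z|z^2-1|\phi(z)=1/\sqrt{2\pi}$.
\end{proof}

\end{document}
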